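# Wach modules and prismatic F-crystals by Newton interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Abhinandan's theorem that analytic, or completed, prismatic $F$-crystals over a small unramified base are equivalent to Wach modules. We identify the self-product of the $q$-de Rham prism with a completed ring of integer-valued polynomials on the Galois group $\Gamma$. The descent datum of a Wach module is then the Newton expansion of the orbit map $g\mapsto g(m)$. The argument treats all of $\Gamma$ at once and is the same for every prime, including $2$.

## 1. Introduction

### 1.1. The theorem

Let $p$ be any prime and $W$ the ring of Witt vectors of a perfect field of characteristic $p$. Let $R$ be the $p$-adic completion of an étale $W\langle X_1^{\pm1},\dots,X_d^{\pm1}\rangle$-algebra, with nonempty connected special fibre. Put
$$A=R[[\mu]],\qquad q=1+\mu,\qquad \xi=[p]_q=\Phi_p(q).$$
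Let $\varphi$ be the Frobenius lift with $\varphi(q)=q^p$ and $\varphi(X_i)=X_i^p$, so that $\varphi(\mu)=\xi\mu$. The rings $A$, $A/p$ and $A/\mu$ are noetherian domains on which $\varphi$ is flat. Finite $A$-modules carry the $(p,\mu)$-adic topology.

Write elements of $\Gamma=\mathbb Z_p^d\rtimes\mathbb Z_p^\times$ as
$$g=(a_0,\dots,a_d)=\gamma_1^{a_1}\cdots\gamma_d^{a_d}\sigma_{a_0},\qquad a_0\in\mathbb Z_p^\times,\quad a_1,\dots,a_d\in\mathbb Z_p .$$
The element $g$ acts on $A$ by the unique continuous $W$-automorphism that is trivial modulo $\mu$ and satisfies $g(q)=q^{a_0}$ and $g(X_i)=q^{a_i}X_i$. This action commutes with $\varphi$.

The prism $(A,(\xi))$ is an object of the absolute prismatic site $R_\Delta$ through $R\xrightarrow{\varphi}R\to A/\xi$. The relative Frobenius of an étale map is an isomorphism, so as an $R$-algebra
$$A/\xi=R[z_0,\dots,z_d]\big/\big(\Phi_p(z_0),\,z_1^p-X_1,\dots,z_d^p-X_d\big),\tag{1}$$
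where $z_0,\dots,z_d$ are the classes of $q,X_1,\dots,X_d$. The group $\Gamma$ acts by automorphisms of this object, since $g\varphi(r)-\varphi(r)\in\varphi(\mu)A$ for $r\in R$. This is the prism $(A_R,[p]_q)$ of [A1], where $X_i\in A$ is written $[X_i^\flat]$.

A **$\varphi$-module** will mean a finite $A$-module $N$ on which $(p,\mu)$ and $(\mu,p)$ are regular sequences, together with an isomorphism $\varphi_N:(\varphi^*N)[1/\xi]\to N[1/\xi]$. A **Wach module** is a $\varphi$-module with a semilinear $\Gamma$-action that commutes with $\varphi_N$ and is trivial on $N/\mu N$. Continuity of the action is not assumed.

For $(T,J)\in R_\Delta$ put $U_T=\operatorname{Spec}T\setminus V(p,J)$. By the usual characterisations of depth, the regularity condition on $N$ is equivalent to $N=H^0(U_A,N)$. It is also equivalent to regularity of $(\xi,p)$, so it implies that $N$ has no $\xi$-torsion.

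An **analytic $F$-crystal** [GR] is a family of vector bundles $\mathcal E_T$ on $U_T$ with isomorphisms $(\varphi^*\mathcal E_T)[1/J]\cong\mathcal E_T[1/J]$, all compatible with pullback. We put $\mathcal E(A)=H^0(U_A,\mathcal E_A)$.

A **completed crystal** is a sheaf of modules $\mathcal E$ on $R_\Delta$ whose values are finite, $(p,J)$-complete, and compatible with completed base change. A **completed $F$-crystal** [DLMS, A1] is a completed crystal with an isomorphism $(\varphi^*\mathcal E)[1/J]\cong\mathcal E[1/J]$ whose value $M$ on the Breuil–Kisin prism $\mathfrak S=(R[[u]],(u-p))$ satisfies
$$M\text{ is locally free on }U,\quad\text{and}\quad M=H^0(U,M),\tag{$*$}$$
where $U=U_{\mathfrak S}$. Equivalently, $M$ is torsion-free, and $M[1/p]$ and $M[1/(u-p)]$ are projective with intersection $M$.

**Theorem 1** (Abhinandan [A1]). *The functor $\mathcal E\mapsto\mathcal E(A)$ is an equivalence from analytic $F$-crystals on $R_\Delta$ to Wach modules. The same holds for completed $F$-crystals.*

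### 1.2. Previous work

I know of two proofs of Theorem 1.

The direct proof in [A1] computes the self-product of $A$ modulo $\mu$ as a divided power algebra. It then descends successively along $\mathbb Z_p^d$, the torsion of $\mathbb Z_p^\times$, and the remaining procyclic group. It uses $q$-connections, the crystalline site and Poincaré lemmas, and lifts invariants through the powers of $\mu$. The prime $2$ needs separate arguments.

The other proof identifies both sides with lattices in crystalline representations. It uses the main theorems of [BS2, DLMS, GR] on one side and of [Be, A2] on the other.

There are several related results. Morrow–Tsuji [MT] treat the relative prismatic site. Gros–Le Stum–Quirós [GLQ] treat the base $W[\zeta_p]$ by a twisted differential calculus, and Liu [Li] studies crystals through $q$-prism charts by stack-theoretic methods. For odd $p$, Pentland [Pe] uses Mahler-type bases of self-products modulo $p$ in his description of Laurent crystals by $(\varphi,\Gamma)$-modules.

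### 1.3. What is new

The contribution of this paper is a new proof of Theorem 1, through the following explicit statement.

Let $\Lambda=\mathbb Z_p[[\mu]]$, and let $L$ be its localisation at the prime ideal $(\mu)$. Regard $f\in L[Z]=L[Z_0,\dots,Z_d]$ as a function on $\Gamma$ by $f(g)=f(q^{a_0},\dots,q^{a_d})$, and put
$$P=\{f\in L[Z]: f(g)\in\Lambda\text{ for all }g\in\Gamma\}.$$

**Theorem 2.**

(a) *The ring $P$ is a $\delta$-ring with an explicit $\Lambda$-basis $(b_n)_{n\in\mathbb N^{d+1}}$. The self-product of $A$ in $R_\Delta$ is $A\widehat\otimes_\Lambda P$.*

(b) *For each element $m$ of a Wach module $N$, there are unique $\nabla_nm\in N$ with*
$$g(m)=\sum_n b_n(g)\,\nabla_nm\qquad\text{for all }g\in\Gamma .$$
*They tend to $0$, and $1\otimes m\mapsto\sum_n b_n\otimes\nabla_nm$ is the unique descent datum on $N$ inducing the action of $\Gamma$.*

The proof needs no divided power envelopes, connections, cohomology vanishing or Galois representations. No result of [A1] or [A2] is used.

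Some ingredients have precedents. In the variables $Z_1,\dots,Z_d$, the $b_n$ are the usual $q$-divided powers up to units; see Pridham [Pr], and Harman–Hopkins [HH] for quantum integer-valued polynomials. Our interpolation nodes are $p$-orderings in the sense of Bhargava [Bh]. The divisibility argument in Lemma 5 follows one used for $q$-divided powers by Anschütz–Le Bras [AL]. Using Frobenius to force convergence is Dwork's trick. Lemma 12 is known [A2], and we reprove it by a standard Fitting ideal method (compare [BMS, §4]).

### 1.4. Results used

We use commutative algebra and the basic properties of prisms from [BS1, §§2–3]. In particular, bounded prisms are classically complete, and a map of prisms $(T,J)\to(T',J')$ has $J'=JT'$. We also use three general facts.

**(F1) Prismatic envelopes** (a case of [BS1, Prop. 3.13]). Let $(T,J)$ be a bounded prism and $f_0,\dots,f_d$ monic one-variable polynomials over $T$ of positive degree. There is a universal bounded prism $T'$ over $T$ with elements $z_i$ such that $\delta(z_i)=0$ and $f_i(z_i)\in JT'$. It is $(p,J)$-completely flat over $T$.

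**(F2) Complete flatness** [St, Tag 0912]. Let $C$ be noetherian and $I\subset C$ an ideal. Let $T$ be an $I$-complete $C$-algebra with $T/I^nT$ flat over $C/I^n$ for all $n$. Then $T$ is flat over $C$, and $T\otimes_CM$ is $I$-complete for every finite $C$-module $M$.

**(F3) Drinfeld–Mathew descent** ([Ma]; see [BS2, Thm. 2.2]). Vector bundles on $U_T$ satisfy descent along $(p,J)$-completely faithfully flat maps of bounded prisms.

## 2. Maps out of $A$

We write morphisms of $R_\Delta$ in the direction of ring maps, so products in the site become coproducts, denoted $\sqcup$. Let $(T,J)\in R_\Delta$ have structure map $\iota:R\to T/J$.

**Lemma 3.** *Taking the images of $q,X_1,\dots,X_d$ identifies morphisms $A\to T$ with tuples $(z_0,\dots,z_d)$ in $T$ that are killed by $\delta$ and satisfy*
$$\Phi_p(z_0)\equiv0,\qquad z_i^p\equiv\iota(X_i)\quad(i\ge1)\pmod J .$$
*The same holds for $\mathfrak S$, with the congruences $z_0\equiv p$ and $z_i\equiv\iota(X_i)$.*

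*Proof.* By (1), such a tuple defines an $R$-algebra map $A/\xi\to T/J$. The adic ring $A$ is formally étale over $\mathbb Z_p[q,X_1,\dots,X_d]$, because $W/p$ is perfect. So this map has a unique continuous lift $A\to T$ with $q\mapsto z_0$ and $X_i\mapsto z_i$.

The lift commutes with $\delta$ on $\mathbb Z_p[q,X_1,\dots,X_d]$. It therefore does so on $A$, by uniqueness of lifts along $W_2(T)\to T$. The proof for $\mathfrak S$ is the same, using $\mathfrak S/(u-p)=R$. ∎

**Lemma 4.** *The coproducts $T\sqcup A$ and $T\sqcup\mathfrak S$ exist and are $(p,J)$-completely faithfully flat over $T$. They are faithfully flat if $T$ is noetherian.*

*Proof.* Existence and complete flatness follow from Lemma 3 and (F1).

A prime of $T$ containing $(p,J)$ is the kernel of a map to an algebraically closed field $K$. This map lifts to a map of prisms $T\to (W(K),(p))$. The tuples $(1,[\iota(X_i)^{1/p}])$ and $(0,[\iota(X_i)])$ define maps from $A$ and from $\mathfrak S$ to $W(K)$. So $T\to K$ factors through both coproducts, which proves faithfulness.

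The last assertion follows from (F2), since $(p,J)$ lies in the Jacobson radical of $T$. ∎

Thus $A$ covers the final object. Put $B=A\sqcup A$, with coprojections $p_1,p_2$, and $B_2=A\sqcup A\sqcup A$. All coprojections from $A$ are flat. We regard $B$ and $B_2$ as $A$-algebras through the first one.

## 3. The self-product as a ring of functions

### 3.1. One variable

For $r\ge1$ put $\xi_r=\Phi_{p^r}(q)=\varphi^{r-1}(\xi)$. These are pairwise non-associate primes of the factorial ring $\Lambda$, and they are units in $L$. For distinct integers $a,a'$,
$$q^a-q^{a'}\in\mu\,\xi_1\cdots\xi_{v_p(a-a')}\,\Lambda^\times.\tag{2}$$

We treat two cases together.

* For the variable $Z_0$, let $S$ be the set of positive integers prime to $p$, and let $F_r(Z)=\Phi_{p^r}(Z)$.
* For the other variables, let $S=\{0,1,2,\dots\}$, and let $F_r(Z)=Z^{p^r}-1$.

Write $S=\{s_0<s_1<\cdots\}$ and $h_r=\deg F_r$. Any $h_r$ consecutive elements of $S$ represent each class of $S$ modulo $p^r$ exactly once. Since $\Lambda/\xi_r=\mathbb Z_p[\zeta_{p^r}]$, this gives
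$$\prod_{j=k}^{k+h_r-1}(Z-q^{s_j})\equiv F_r(Z)\pmod{\xi_r}\qquad(k\ge0).\tag{3}$$
Define
$$b_n(Z)=\frac{(Z-q^{s_0})\cdots(Z-q^{s_{n-1}})}{\prod_{r\ge1}\xi_r^{\lfloor n/h_r\rfloor}}\in L[Z].$$

**Lemma 5.**

(a) *Let $T$ be a flat $\Lambda$-algebra, and let $z\in T$ satisfy $F_r(z)\in\xi_rT$ for all $r$. Then $b_n(z)\in L\otimes_\Lambda T$ lies in $T$.*

(b) *For $a$ in the $p$-adic closure of $S$, we have $b_n(q^a)\in\mu^n\Lambda$. This value is zero for $a=s_0,\dots,s_{n-1}$, and it generates $\mu^n\Lambda$ for $a=s_n$.*

*Proof.* (a) By (3), the numerator lies in $\xi_r^{\lfloor n/h_r\rfloor}T$ for each $r$. In $\Lambda$, the intersection of the ideals $(\xi_r^{\lfloor n/h_r\rfloor})$ is their product. Finite intersections of ideals commute with flat base change, so the numerator is divisible by the denominator.

(b) Part (a) applies to $T=\Lambda$ and $z=q^a$. Hence $b_n(q^a)\in\Lambda\cap\mu^nL=\mu^n\Lambda$. The vanishing is clear. Exactly $\lfloor n/h_r\rfloor$ indices $j<n$ satisfy $s_j\equiv s_n\pmod{p^r}$, so (2) gives the last claim. ∎

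### 3.2. Interpolation on $\Gamma$

For $n=(n_0,\dots,n_d)\in\mathbb N^{d+1}$ put
$$|n|=\sum_i n_i,\qquad b_n=\prod_i b_{n_i}(Z_i),\qquad e_n=\mu^{-|n|}b_n,\qquad g_n=(s_{n_0},\dots,s_{n_d})\in\Gamma,$$
using the appropriate set $S$ in each coordinate. The $b_n$ form an $L$-basis of $L[Z]$.

By Lemma 5(b), $e_n$ is a $\Lambda$-valued function on $\Gamma$. The value $e_n(g_{n'})$ vanishes unless $n\le n'$ in every coordinate, and it is a unit for $n=n'$. Solving a triangular system gives:

**Newton interpolation.** *For any $\Lambda$-module $M$ and any function $f:\Gamma\to M$, there are unique $c_n\in M$ such that $f(g)=\sum_ne_n(g)c_n$ at every node $g=g_{n'}$.*

These sums are finite. We call the $c_n$ the *Newton coefficients* of $f$. They are functorial in $M$.

Extend $\varphi$ from $\Lambda$ to $L[Z]$ by $\varphi(Z_i)=Z_i^p$. Then $\varphi(f)(g)=\varphi(f(g))$.

**Lemma 6.** *The ring $P$ is a $\delta$-subring of $L[Z]$ with $\Lambda$-basis $(b_n)$, and*
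$$\varphi(b_n)\in\xi^{|n|}P.\tag{4}$$

*Proof.* We know that $b_n\in P$. Let $f=\sum\lambda_nb_n\in P$ with $\lambda_n\in L$. Its Newton coefficients $\mu^{|n|}\lambda_n$ lie in $\Lambda\cap\mu^{|n|}L=\mu^{|n|}\Lambda$, so $\lambda_n\in\Lambda$.

Both $p$ and $\xi$ are units in $L$. For $f\in P$, the polynomial $\delta(f)=(\varphi(f)-f^p)/p$ has values $\delta(f(g))\in\Lambda$, so it lies in $P$. The values of $\varphi(b_n)$ lie in $\varphi(\mu)^{|n|}\Lambda\subset\xi^{|n|}\Lambda$, so $\xi^{-|n|}\varphi(b_n)\in P$. ∎

**Proposition 7.** *There is an isomorphism of $\delta$-$A$-algebras $B\cong A\widehat\otimes_\Lambda P$ under which $p_2(q)=Z_0$ and $p_2(X_i)=X_iZ_i$.*

*Proof.* Put $B'=A\widehat\otimes_\Lambda P$, completed $(p,\mu)$-adically. It is a $\delta$-ring, topologically free over $A$ on the $b_n$. Hence $(B',(\xi))$ is a bounded prism over $A$. The polynomials $F_1(Z_i)/\xi$ lie in $P$. So by Lemma 3 the tuple $(Z_0,X_1Z_1,\dots,X_dZ_d)$ defines a second morphism $A\to B'$. We obtain $\alpha:B\to B'$.

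Conversely, in $B$ put $z_0=p_2(q)$ and $z_i=p_2(X_i)/p_1(X_i)$. Then $\varphi(z_i)=z_i^p$, and $F_1(z_i)\in\xi B$ by Lemma 3. Applying $\varphi^{r-1}$ gives $F_r(z_i)\in\xi_rB$. Since $B$ is flat over $\Lambda$, Lemma 5(a) shows that $Z_i\mapsto z_i$ maps $P$ into $B$. This map commutes with $\varphi$, and hence with $\delta$, because $B$ has no $p$-torsion. It extends to a morphism $\beta:B'\to B$ over $A$.

By Lemma 3, $\beta\alpha$ fixes both coprojections, so it is the identity. The map $\alpha\beta$ fixes $A$ and the $Z_i$. It therefore fixes the $b_n$, since $B'$ is $\Lambda$-torsion-free, and so it is the identity too. ∎

This proves Theorem 2(a).

For $g\in\Gamma$ let $\mathrm{ev}_g=(\mathrm{id},g):B\to A$. It sends $Z_i$ to $q^{a_i}$, and so $b_n$ to $b_n(g)$. For a finite $A$-module $N$, Proposition 7 and (F2) give
$$p_1^*N=\Big\{\sum_n b_n\otimes m_n:\ m_n\in N,\ m_n\to0\Big\}.$$
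Through the maps $\mathrm{ev}_g$, such an element defines the function
$$\Gamma\to N,\qquad g\mapsto\sum_nb_n(g)\,m_n.\tag{5}$$
The sum (5) converges for *every* family $(m_n)$, because $b_n(g)\in\mu^{|n|}\Lambda$.

**Lemma 8.** *Let $N$ be a finite $A$-module with no $\mu$-torsion and no $\xi$-torsion.*

(a) *Any family $(m_n)$ is determined by the function (5). In particular, $p_1^*N$ is a module of functions $\Gamma\to N$.*

(b) *Two $B$-linear maps into $p_1^*N$, or into $p_1^*N[1/\xi]$, are equal if their pullbacks along every $\mathrm{ev}_g$ are equal.*

(c) *Two $B_2$-linear maps into $B_2\otimes_AN$ are equal if their pullbacks along every $(\mathrm{id},g,h):B_2\to A$ are equal.*

*Proof.* The Newton coefficients of (5) are $\mu^{|n|}m_n$. This gives (a), and (b) follows. For (c), the ring $B_2=B\widehat\otimes_{p_1,A,p_1}B$ is topologically free on the $b_n\otimes b_{n'}$, and $(\mathrm{id},g,h)$ sends this element to $b_n(g)b_{n'}(h)$. Apply (a) twice. ∎

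## 4. The Taylor expansion of a Wach module

Let $N$ be a Wach module and $m\in N$. Write $o_m:\Gamma\to N$ for the orbit map $g\mapsto g(m)$. We show that $o_m\in p_1^*N$. Triviality of the action modulo $\mu$ gives an expansion of the form (5), and Frobenius makes its coefficients tend to zero.

**Proposition 9.** *There are unique $\nabla_nm\in N$ with $g(m)=\sum_nb_n(g)\nabla_nm$ for all $g\in\Gamma$.*

*Proof.* Uniqueness is Lemma 8(a). For existence, fix $k\ge1$ and put $V=(N/\mu^kN)[1/p]$. This is a module over $L/\mu^k=\mathbb Q_p[\mu]/\mu^k$. It contains $N/\mu^kN$, because $(\mu,p)$ is regular on $N$. We first show that $o_m$, viewed in $V$, is a polynomial in the $Z_i$.

The commuting operators $\sigma_a$ act on $\mu^jV/\mu^{j+1}V$ by $a^j$. The numbers $(1+p)^j$ for $0\le j<k$ are distinct. Hence $V$ is the direct sum of the corresponding eigenspaces of $\sigma_{1+p}$, and the $j$-th eigenspace lies in $\mu^jV$ and injects into $\mu^jV/\mu^{j+1}V$. So in $V$ we can write
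$$m=\sum_{j<k}v_j,\qquad v_j\in\mu^jV,\qquad\sigma_av_j=a^jv_j\ \text{ for all }a\in\mathbb Z_p^\times .$$

Each $\gamma$ in the subgroup $\mathbb Z_p^d$ is $\Lambda$-linear and trivial modulo $\mu$. So $\gamma-1$ maps $\mu^jN$ into $\mu^{j+1}N$, and for $a\in\mathbb N$,
$$\gamma^a=\sum_{j<k}\binom aj(\gamma-1)^j\quad\text{on }N/\mu^kN.$$
Taking $a=p^{r+k}$ shows that $p^{r+k}\mathbb Z_p^d$ acts trivially on $N/(p^r,\mu^k)N$. Both sides of the formula are therefore $p$-adically continuous in $a$, and it holds for all $a\in\mathbb Z_p$.

Combining the two expansions, we get in $V$
$$g(m)=\sum_{j_0,\dots,j_d<k}a_0^{j_0}\binom{a_1}{j_1}\cdots\binom{a_d}{j_d}\;(\gamma_1-1)^{j_1}\cdots(\gamma_d-1)^{j_d}v_{j_0}.$$
Put $t=\log q\in L/\mu^k$, a unit multiple of $\mu$. In the term indexed by $j$, the vector lies in $t^{|j|}V$, and the scalar is a polynomial of degree $|j|$ in the $a_i$. So $g(m)$ is a polynomial in $a_0t,\dots,a_dt$ with coefficients in $V$. Moreover, $a_it=\log(q^{a_i})$ is the value at $Z_i=q^{a_i}$ of the truncated logarithm series. Hence there are $w_n\in V$, almost all zero, with
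$$g(m)=\sum_nb_n(g)\,w_n\quad\text{in }V,\text{ for all }g\in\Gamma.\tag{6}$$

Now let $c_n\in N$ be the Newton coefficients of $o_m$. By (6), the image of $c_n$ in $V$ is $\mu^{|n|}w_n$. This vanishes when $|n|=k$. Since $k$ was arbitrary, $c_n\in\mu^{|n|}N$ for every $n$.

Put $\nabla_nm=\mu^{-|n|}c_n$. In $V$ we have $b_n(g)w_n=e_n(g)c_n=b_n(g)\nabla_nm$. Thus (6) is the required identity modulo $\mu^k$, for every $k$. ∎

**Proposition 10.** *We have $\nabla_nm\to0$. Equivalently, $o_m\in p_1^*N$.*

*Proof.* Let $N'=\{m\in N:o_m\in p_1^*N\}$. This is an $A$-submodule, since $o_{xm}=p_2(x)\,o_m$ for $x\in A$. The element $w=p_2(\xi)/p_1(\xi)$ is a unit of $B$, with values $w(g)=g(\xi)/\xi$.

Choose $k\ge0$ such that $\psi(m)=\xi^k\varphi_N(1\otimes m)$ defines a map $N\to N$. This map is $\varphi$-semilinear, hence continuous. Since $\varphi_N$ commutes with $\Gamma$, Proposition 9 gives
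$$g(\psi m)=w(g)^k\,\psi(gm)=w(g)^k\sum_n\varphi(b_n)(g)\,\psi(\nabla_nm).$$
By (4), the series $\sum_n\varphi(b_n)\otimes\psi(\nabla_nm)$ converges in $p_1^*N$. Hence $\psi(N)\subset N'$.

Since $\varphi_N$ is surjective and $N$ is finite, it follows that $\xi^lN\subset N'$ for some $l$. For any $m\in N$ we then have
$$\xi^l\,o_m=w^{-l}\,o_{\xi^lm}\in p_1^*N .$$
By Lemma 8(a), this says that $\xi^l\nabla_nm\to0$. Multiplication by $\xi^l$ on $N$ is injective, so it is a topological embedding by the Artin–Rees lemma. Therefore $\nabla_nm\to0$. ∎

A **descent datum** on a finite $A$-module $N$ is a $B$-linear map $\varepsilon:p_2^*N\to p_1^*N$ with $\mathrm{ev}_1^*\varepsilon=\mathrm{id}$ and $\varepsilon_{13}=\varepsilon_{12}\varepsilon_{23}$ over $B_2$. Such a map is invertible: pull the cocycle identity back along $(p_1,p_2,p_1)$ and $(p_2,p_1,p_2)$.

**Proposition 11.** *The category of $\varphi$-modules with a descent datum compatible with $\varphi_N$ is isomorphic to the category of Wach modules. The element $g$ acts by $\mathrm{ev}_g^*\varepsilon:g^*N\to N$.*

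*Proof.* Any $B$-linear map $\varepsilon:p_2^*N\to p_1^*N$ defines semilinear operators $g(m)=\varepsilon(1\otimes m)(g)$, and these determine $\varepsilon$ by Lemma 8(b).

The pullback of the cocycle identity along $(\mathrm{id},g,gh)$ is the identity $(gh)(m)=g(h(m))$. So by Lemma 8(c), $\varepsilon$ is a descent datum if and only if the operators form a group action. By Lemma 8(b), $\varepsilon$ is compatible with $\varphi_N$ if and only if the action is. For the same reason, an $A$-linear map respects descent data if and only if it is $\Gamma$-equivariant.

An action arising in this way is trivial modulo $\mu$, because every function (5) is constant modulo $\mu$.

Conversely, let $N$ be a Wach module. By Proposition 10, $m\mapsto o_m$ is a $p_2$-semilinear map $N\to p_1^*N$. Its linearisation
$$\varepsilon(1\otimes m)=\sum_nb_n\otimes\nabla_nm$$
induces the given action. By the above, it is a descent datum compatible with $\varphi_N$. ∎

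This proves Theorem 2(b).

## 5. From descent data to crystals

It remains to identify both kinds of $F$-crystal with $\varphi$-modules carrying a compatible descent datum. We need one lemma of commutative algebra.

**Lemma 12.** *Every $\varphi$-module $N$ is locally free on $U_A$, and hence satisfies $(*)$.*

*Proof.* Let $(C,f)$ be one of $(A,p\mu)$, $(A/\mu,p)$ and $(A/p,\mu)$. In each case, both $f$ and $\xi$ divide $\varphi(f)$ in $C$. We claim that $(C\otimes_AN)[1/f]$ is projective. It suffices to show that each of its Fitting ideals is zero or the unit ideal.

Let $\mathfrak a$ be a Fitting ideal of $C\otimes_AN$, and put $\mathfrak b=C\cap\mathfrak a[1/f]$. Fitting ideals commute with base change, so $\varphi_N$ shows that $\varphi(\mathfrak a)C$ and $\mathfrak a$ agree after inverting $\varphi(f)$. By flatness of $\varphi$,
$$\varphi(\mathfrak b)C=C\cap\varphi(\mathfrak a)C[1/\varphi(f)]=C\cap\mathfrak a[1/\varphi(f)]\supset\mathfrak b .$$
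Suppose that $\mathfrak b$ lies in a maximal ideal $\mathfrak m$. Iterating gives $\mathfrak b\subset pC+\mathfrak m^{p^r}$ for all $r$. Krull's intersection theorem in the domain $C/p$ gives $\mathfrak b\subset pC$. If $C=A/p$, this means $\mathfrak b=0$. Otherwise $p\mid f$, so $\mathfrak b=p\mathfrak b$, and again $\mathfrak b=0$. This proves the claim.

Let $\mathfrak p\in U_A$. If $p\mu\notin\mathfrak p$, the claim shows that $N_{\mathfrak p}$ is free. Otherwise $\mathfrak p$ contains exactly one element $x$ of $\{p,\mu\}$, and the claim shows that $(N/xN)_{\mathfrak p}$ is free over $(A/x)_{\mathfrak p}$. Since $x$ is regular on $N$, any lift of a basis is a basis of $N_{\mathfrak p}$, by Nakayama's lemma. ∎

**Proof of Theorem 1 for analytic $F$-crystals.** By Lemma 4 and (F3), an analytic $F$-crystal is the same as a vector bundle $\mathcal V$ on $U_A$ with a Frobenius isomorphism and a compatible descent datum over $U_B$. The cocycle identity is imposed over $U_{B_2}$.

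The module $N=H^0(U_A,\mathcal V)$ restricts to $\mathcal V$, and it is finite. Indeed, $U_A$ is quasi-affine, so $\mathcal V^\vee$ is a quotient of some $\mathcal O^s$, and then $N\subset H^0(U_A,\mathcal O)^s=A^s$. Since $N=H^0(U_A,N)$, it is a $\varphi$-module. By Lemma 12, this construction is an equivalence between vector bundles on $U_A$ with a Frobenius isomorphism and $\varphi$-modules.

Let $A\to T$ be any coprojection to $T=B$ or $T=B_2$. It is flat, and $U_T$ is the preimage of $U_A$. Flat base change gives $H^0(U_T,\mathcal V_T)=T\otimes_AN$. So descent data on $\mathcal V$ and on $N$ are the same thing. Proposition 11 finishes the proof, and the action defined there is the one induced by the automorphisms $g$ of the object $A$. ∎

**Proof of Theorem 1 for completed $F$-crystals.** A finite complete $T$-module is the same as a compatible system of finite $T/(p,J)^n$-modules. Apply ordinary faithfully flat descent to the covers of Lemma 4 modulo $(p,J)^n$, and pass to the limit. This identifies completed crystals $\mathcal E$ with finite $A$-modules $N=\mathcal E(A)$ carrying a descent datum. By (F2), the tensor products over $B$ and $B_2$ need no completion.

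By Lemma 4, the prism $D=A\sqcup\mathfrak S$ is faithfully flat over both factors. By (F2),
$$D\otimes_AN\cong\mathcal E(D)\cong D\otimes_{\mathfrak S}\mathcal E(\mathfrak S).$$
Both parts of $(*)$ are preserved and detected by faithfully flat base change. So $\mathcal E(\mathfrak S)$ satisfies $(*)$ if and only if $N$ does.

Suppose that it does. Then $N[1/\xi]$ is projective, so some $\xi^k\,\mathrm{id}_N$ factors through a finite free module. For every prism $T$ over $A$, the kernel of the surjection $T\otimes_AN\to T\widehat\otimes_AN$ is therefore killed by $\xi^k$. Thus, on prisms over $A$, the sheaf $\mathcal E[1/J]$ is $\mathcal O\otimes_AN[1/\xi]$. Morphisms of sheaves descend along the cover $A$. Hence a Frobenius isomorphism on $\mathcal E$ is the same as an isomorphism $\varphi_N$ compatible with the descent datum.

By Lemma 12, the pairs $(N,\varphi_N)$ with $N$ satisfying $(*)$ are exactly the $\varphi$-modules. So completed $F$-crystals are $\varphi$-modules with a compatible descent datum, and Proposition 11 finishes the proof. ∎

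## References

* [A1] Abhinandan, *Prismatic F-crystals and Wach modules*, arXiv:2405.18245.
* [A2] Abhinandan, *Crystalline representations and Wach modules in the relative case II*, arXiv:2309.16446.
* [AL] J. Anschütz, A.-C. Le Bras, *The p-completed cyclotomic trace in degree 2*, Ann. K-Theory 5 (2020).
* [Be] L. Berger, *Limites de représentations cristallines*, Compos. Math. 140 (2004).
* [Bh] M. Bhargava, *P-orderings and polynomial functions on arbitrary subsets of Dedekind rings*, J. Reine Angew. Math. 490 (1997).
* [BMS] B. Bhatt, M. Morrow, P. Scholze, *Integral p-adic Hodge theory*, Publ. Math. IHÉS 128 (2018).
* [BS1] B. Bhatt, P. Scholze, *Prisms and prismatic cohomology*, Ann. of Math. 196 (2022).
* [BS2] B. Bhatt, P. Scholze, *Prismatic F-crystals and crystalline Galois representations*, Camb. J. Math. 11 (2023).
* [DLMS] H. Du, T. Liu, Y. S. Moon, K. Shimizu, *Completed prismatic F-crystals and crystalline $\mathbb Z_p$-local systems*, Compos. Math. 160 (2024).
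* [GLQ] M. Gros, B. Le Stum, A. Quirós, *Absolute calculus and prismatic crystals on cyclotomic rings*, arXiv:2310.13790.
* [GR] H. Guo, E. Reinecke, *A prismatic approach to crystalline local systems*, Invent. Math. 236 (2024).
* [HH] N. Harman, S. Hopkins, *Quantum integer-valued polynomials*, arXiv:1601.06110.
* [Li] Z. Liu, *A stacky approach to prismatic crystals via q-prism charts*, arXiv:2504.07005.
* [Ma] A. Mathew, *Faithfully flat descent of almost perfect complexes in rigid geometry*, J. Pure Appl. Algebra 226 (2022).
* [MT] M. Morrow, T. Tsuji, *Generalised representations as q-connections in integral p-adic Hodge theory*, arXiv:2010.04059.
* [Pe] D. Pentland, *A prismatic Riemann–Hilbert correspondence*, arXiv:2610.20466.
* [Pr] J. P. Pridham, *On q-de Rham cohomology via Λ-rings*, arXiv:1608.07142.
* [St] The Stacks Project Authors, *The Stacks Project*.
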